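\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that symplectic involutions\\ on deformations of $K3^{[2]}$ are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mongardi proved that every symplectic involution of a manifold of $K3^{[2]}$-type deforms to an involution of a Hilbert square induced from the K3 surface. We give a short proof, which joins any two symplectic involutions by a chain of four twistor families. The fixed locus and the anti-invariant lattice are determined along the way.
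\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of Mongardi's theorem \cite{mon1} that symplectic involutions on manifolds of $K3^{[2]}$-type form one deformation class.

Symplectic involutions of K3 surfaces were described by Nikulin \cite{nik1} and Morrison \cite{mor}. In dimension four, Camere \cite{cam} found three numerical possibilities for the fixed locus. Mongardi excluded two of them by local deformation theory. He then identified the action on $H^2$ by transferring it to a K3 surface, and concluded with a density theorem for periods of Hilbert squares. In \cite{mon2} he replaced density by twistor families. Later treatments cover more groups or more dimensions \cite{mon3,hm,kmo,fwz}, and rely on the Leech lattice and on the description of the walls of the K\"ahler cone.

Throughout, $X$ is a manifold of $K3^{[2]}$-type, that is, a hyperk\"ahler manifold deformation equivalent to the Hilbert square of a K3 surface. It need not be projective. We write $\sigma$ for its holomorphic symplectic form. An automorphism $\varphi$ of order two is a \emph{symplectic involution} if $\varphi^*\sigma=\sigma$, and we then call $(X,\varphi)$ a \emph{couple}.

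\begin{defn}
A \emph{deformation of couples} is a smooth proper family over a connected base, with a holomorphic involution over that base which makes every fibre a couple. \emph{Deformation equivalence} is the equivalence relation generated by being isomorphic to fibres of the same deformation.
\end{defn}

A symplectic involution $\psi$ of a K3 surface $S$ induces one, $\psi^{[2]}$, of $S^{[2]}$. Couples deformation equivalent to some $(S^{[2]},\psi^{[2]})$ are called \emph{standard}.

\begin{thm}[Mongardi]\label{thm:main}
For every manifold $X$ of $K3^{[2]}$-type and every symplectic involution $\varphi$ of $X$, there is a K3 surface $S$ with a symplectic involution $\psi$ such that $(X,\varphi)$ is deformation equivalent to $(S^{[2]},\psi^{[2]})$.
\end{thm}

We keep the plan of \cite{mon1}: find the rank of the anti-invariant lattice, identify that lattice, and deform. The general theorems that we use are stated in Section~\ref{sec:prel}. No earlier result on symplectic involutions is assumed, even for K3 surfaces. The simplifications are the following.
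\begin{itemize}
\item Fixed tori are excluded by an identity between K\"ahler forms on $X$ itself. This removes the equivariant Kuranishi family and the deformation of the fixed locus.
\item Once we know that \emph{every} symplectic involution has anti-invariant rank $8$, an anti-invariant $(-2)$-class is impossible, because its reflection would give a symplectic involution with anti-invariant rank $1$. This removes Markman's effectivity theorem for $(-2)$-classes, and no theory of walls is needed.
\item An elementary lemma on lattices of rank $8$ then gives $E_8(-2)$. This removes the auxiliary K3 surface and the results of \cite{nik1,mor}, without bringing in the Leech lattice.
\item The singular value decomposition of a $3\times3$ matrix gives the whole deformation as four twistor families. This removes the density of Hilbert squares, the appeal to twistor connectedness of the period domain, and the passage through birational maps.
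\end{itemize}

Several ideas are borrowed. The Lefschetz computation is Camere's, written with the $\chi_y$-genus as in \cite{hm}. Excluding a torus by an injective restriction map is the idea of \cite[Section 4]{mon1}; compare \cite[Proposition 2.14]{sv}. Equivariant twistor families, and the absence of curves on a very general couple, come from \cite{mon2}. Chains of twistor lines are classical: see \cite[Proposition 3.7]{huy3}, and \cite[Section 5]{ver} for chains of length five.

\section{Preliminaries}\label{sec:prel}

\subsection{Hyperk\"ahler manifolds}\label{ssec:hk}

With the Beauville--Bogomolov form $(\ ,\ )$, the group $H^2(X,\Z)$ is isometric to
\[
L=U^3\oplus E_8(-1)^2\oplus(-2),
\]
which has signature $(3,20)$ \cite{beau1}. The odd cohomology of $X$ vanishes, and cup product identifies $\operatorname{Sym}^2H^2(X,\Q)$ with $H^4(X,\Q)$; see \cite{guan}. The \emph{period} of $X$ is the oriented positive plane $P_X=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle\subset H^2(X,\R)$. It determines the Hodge structure, and $H^{1,1}(X,\R)=P_X^\perp$.

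We recall the twistor construction \cite[Section 1]{huy1}. By Yau's theorem, a K\"ahler class $\omega$ contains a unique Ricci-flat K\"ahler metric $g$. This metric is K\"ahler for three complex structures $I_1,I_2,I_3$ satisfying the quaternion relations, where $I_1$ is the given one. Let $\omega_1,\omega_2,\omega_3$ be the K\"ahler forms. Their classes are orthogonal and have equal squares, $[\omega_1]=\omega$, and $\omega_2+i\omega_3$ is a multiple of $\sigma$. The complex structures $\sum t_kI_k$ with $\sum t_k^2=1$ form the \emph{twistor family} of $\omega$, with base $\mathbb{P}^1$. Its fibres share the lattice $H^2(X,\Z)$, and their periods are all the oriented planes in $P_X\oplus\R\omega$.

\begin{thm}[Global Torelli]\label{thm:torelli}
Let $X,X'$ be of $K3^{[2]}$-type. A Hodge isometry $H^2(X,\Z)\to H^2(X',\Z)$ taking some K\"ahler class to a K\"ahler class is induced by a unique isomorphism $X\to X'$.
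\end{thm}

This is Verbitsky's theorem \cite{ver} in the form \cite[Theorem 1.3]{mar}. The parallel transport hypothesis there is automatic: such an isometry preserves orientation, and for $K3^{[2]}$-type this suffices \cite[Section 9]{mar}. Uniqueness is the faithfulness of the action of $\operatorname{Aut}(X)$ on $H^2$; see \cite{beau2} and \cite[Theorem 2.1]{ht}.

\begin{thm}[{\cite[Section 3]{huy2}}]\label{thm:cone}
Suppose that $X$ contains no rational curve. If $\alpha\in H^{1,1}(X,\R)$ and $(\alpha,\alpha)>0$, then $\alpha$ or $-\alpha$ is K\"ahler.
\end{thm}

We also need the holomorphic Lefschetz formula \cite[Theorem 4.6]{as} for the bundles $\Omega^p$. For a holomorphic involution $\varphi$ of a compact K\"ahler manifold it reads
\begin{equation}\label{eq:lef}
\sum_{p,q}(-1)^qy^p\tr(\varphi^*|H^{p,q})
=\sum_Y\int_Y\operatorname{td}(Y)\prod_i(1+ye^{-x_i})\prod_j\frac{1-ye^{-n_j}}{1+e^{-n_j}}.
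\end{equation}
Here $Y$ runs over the components of the fixed locus, and $x_i$, $n_j$ are the Chern roots of the tangent and normal bundles of $Y$.

\subsection{Lattices}

We write $M^\vee$ for the dual of a lattice $M$, and $M(k)$ for $M$ with its form multiplied by $k$. For lattice vectors, $x^2$ means $(x,x)$.

\begin{thm}[{\cite[Theorem 1.14.4]{nik2}}]\label{thm:nik}
Let $\Lambda$ be an even unimodular lattice of signature $(l_+,l_-)$, and let $M$ be an even lattice of signature $(m_+,m_-)$ with $m_+<l_+$ and $m_-<l_-$. If $M^\vee/M$ can be generated by $\operatorname{rank}\Lambda-\operatorname{rank}M-2$ elements, then any two primitive embeddings of $M$ in $\Lambda$ differ by an isometry of $\Lambda$.
\end{thm}

We use two classical facts \cite[Chapters 4 and 16]{cs}. The only positive definite unimodular lattices of rank $8$ are $\Z^8$ and $E_8$. Every class of $E_8/2E_8$ contains a vector of square at most $4$. The following consequence is surely known to lattice theorists.

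\begin{lem}\label{lem:e8}
Let $R$ be an even positive definite lattice of rank $8$, with $2R^\vee\subset R$ and with no vector of square $2$. Then $R\cong E_8(2)$.
\end{lem}

\begin{proof}
Write $R^\vee/R\cong(\Z/2)^a$, where $a\le8$. The induced bilinear form on $R/2R$ is alternating, and its radical $2R^\vee/2R$ has dimension $a$. Hence $a$ is even and $\det R=2^a$ is a square.

Let $M$ be a maximal integral overlattice of $R$. Since $2M^\vee\subset M$, the map $x\mapsto x^2$ is a homomorphism $M^\vee/M\to\frac12\Z/\Z$. It is injective by maximality, so $\det M\le2$. But $\det M=\det R/[M:R]^2$ is a square. Thus $M$ is $\Z^8$ or $E_8$. The vectors of even square in $\Z^8$ form $D_8\subset E_8$, so in both cases $R\subset E_8$. It follows that $2E_8\subset2R^\vee\subset R$.

Squares are constant modulo $4$ on each class of $E_8/2E_8$. If $x\in R$ had $x^2\equiv2\pmod4$, then $x+2E_8\subset R$ would contain a vector of square $2$. So all squares in $R$ are divisible by $4$. Then $R(\frac12)$ is an even integral lattice of determinant $2^{a-8}\le1$, and must be $E_8$.
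\end{proof}

\section{Action of an involution on cohomology}

Let $(X,\varphi)$ be a couple. Denote by $T_\varphi$ and $S_\varphi$ the sublattices of $H^2(X,\Z)$ on which $\varphi^*$ acts as $1$ and $-1$. They are primitive and nondegenerate, and each is the orthogonal complement of the other. We have an orthogonal decomposition
\[
T_\varphi\otimes\R=P_X\oplus V,\qquad V=H^{1,1}(X,\R)^\varphi.
\]
The invariant K\"ahler classes form an open subset of $V$, which is nonempty by averaging.

\begin{lem}\label{lem:basic}
The lattice $S_\varphi$ is negative definite, and $2S_\varphi^\vee\subset S_\varphi$.
\end{lem}

\begin{proof}
The period and an invariant K\"ahler class span a positive three-space orthogonal to $S_\varphi$, which gives the first claim. Identify $H^2(X,\Z)$ with $L$. As $S_\varphi$ is primitive, every element of $S_\varphi^\vee$ is the orthogonal projection $\frac12(x-\varphi^*x)$ of some $x\in L^\vee$. The action of $\varphi^*$ on $L^\vee/L\cong\Z/2$ is trivial, so $x-\varphi^*x$ lies in $L$, hence in $S_\varphi$.
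\end{proof}

\begin{lem}\label{lem:twistor}
If $\omega$ is an invariant K\"ahler class, then $\varphi$ preserves the associated $g,I_1,I_2,I_3$. In particular the twistor family of $\omega$ is a deformation of couples.
\end{lem}

\begin{proof}
Uniqueness in Yau's theorem gives $\varphi^*g=g$. Since $\varphi$ also preserves $I_1$ and $\sigma$, it preserves each $\omega_k$ and each $I_k$. So $\varphi\times\mathrm{id}$ is holomorphic on the twistor space $X\times\mathbb{P}^1$. It fixes the symplectic form of each fibre, which is a linear combination of the $\omega_k$.
\end{proof}

\begin{defn}
A vector or a subspace of $T_\varphi\otimes\R$ is \emph{generic} if no nonzero element of $T_\varphi$ is orthogonal to it.
\end{defn}

A subspace containing a generic vector is generic. Conversely, generic vectors are dense in a generic subspace, since they form the complement of countably many hyperplanes.

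\begin{lem}\label{lem:generic}
If $P_X$ is generic and $\alpha\in V$ has positive square, then $\alpha$ or $-\alpha$ is K\"ahler.
\end{lem}

\begin{proof}
Suppose that $X$ contains a curve $C$. There is $t\in T_\varphi\otimes\Q$ such that $\int_Cx=(t,x)$ for all invariant classes $x$. From $\int_C\sigma=0$ we get $t\perp P_X$, so $t=0$. Then an invariant K\"ahler class has degree zero on $C$, which is absurd. Now apply Theorem~\ref{thm:cone}.
\end{proof}

\section{Fixed locus of a symplectic involution}

\begin{thm}\label{thm:fixed}
For every couple $(X,\varphi)$, the lattice $S_\varphi$ has rank $8$, and the fixed locus is the disjoint union of $28$ points and a K3 surface.
\end{thm}

By Lemma~\ref{lem:twistor}, each fixed component is a submanifold whose tangent spaces are stable under $I_1,I_2,I_3$. It is therefore a point or a K\"ahler surface with trivial canonical bundle, that is, a K3 surface or a torus.

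\begin{lem}\label{lem:torus}
If $Y$ is a fixed surface, the restriction map $V\to H^{1,1}(Y,\R)$ is injective. In particular $Y$ is not a torus if $\dim V>4$.
\end{lem}

\begin{proof}
Let $\omega$ be an invariant K\"ahler class. On $Y$, each of the three forms $\omega_k\wedge\omega_k$ is twice the volume form. The classes $[\omega_k]$ also have equal Beauville--Bogomolov squares. Since $\sigma$ is a multiple of $\omega_2+i\omega_3$, we obtain
\[
\frac{\int_Y\omega\wedge\omega}{(\omega,\omega)}=\frac{\int_Y\sigma\wedge\overline\sigma}{(\sigma,\overline\sigma)}=:c>0.
\]
The constant $c$ does not depend on $\omega$, which ranges over an open subset of $V$. Hence $\int_Y\alpha\wedge\beta=c\,(\alpha,\beta)$ for all $\alpha,\beta\in V$. This form is nondegenerate on $V$, so restriction is injective. Finally, a two-dimensional torus has $h^{1,1}=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
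Let $N$ be the number of isolated fixed points, $K$ the number of fixed K3 surfaces, and $D$ the sum of the self-intersection numbers of all fixed surfaces. Let $\tau=21-2\operatorname{rank}S_\varphi$ be the trace of $\varphi^*$ on $H^{1,1}$. The trace on $\operatorname{Sym}^2H^{1,1}$ is $\frac12(\tau^2+21)$. By $H^4=\operatorname{Sym}^2H^2$ and Poincar\'e duality, the left side of \eqref{eq:lef} is
\[
\chi(y)=3(1+y^4)-2\tau(y+y^3)+\tfrac12(\tau^2+27)\,y^2.
\]

On the right side, a point contributes $(1-y)^4/16$. The normal bundle $\nu$ of a fixed surface $Y$ has $c_1(\nu)=0$, so the last product in \eqref{eq:lef} is
\[
\frac{(1-y)^2+y\,c_2(\nu)}{4-c_2(\nu)}=\frac{(1-y)^2}{4}+\frac{(1+y)^2}{16}\,c_2(\nu).
\]
The rest of the integrand has constant term $(1+y)^2$. Its integral is the genus $\chi_y(Y)$, which is $2-20y+2y^2$ for a K3 surface and $0$ for a torus. As $\int_Yc_2(\nu)$ is the self-intersection of $Y$, we get
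\[
16\chi(y)=N(1-y)^4+8K(1-y)^2(1-10y+y^2)+D(1+y)^4.
\]
Setting $y=1,-1,0$ gives
\[
D=\frac{(\tau-4)^2+23}{2},\qquad N+24K=\frac{(\tau+4)^2+23}{2},\qquad N+8K+D=48,
\]
and therefore
\[
16K=\tau^2-9,\qquad N=37-(\tau-2)^2.
\]

Since $N\ge0$, we have $-4\le\tau\le8$. Thus $\dim V=\frac12(21+\tau)>4$, and no torus is fixed by Lemma~\ref{lem:torus}. Since $D>0$, some surface is fixed, so $K\ge1$. The only integer in $[-4,8]$ for which $\tau^2-9$ is a positive multiple of $16$ is $\tau=5$. Hence $K=1$, $N=28$ and $\operatorname{rank}S_\varphi=8$.
\end{proof}

\section{Deformation equivalence of couples}

\begin{thm}\label{thm:lattice}
For every couple $(X,\varphi)$ we have $S_\varphi\cong E_8(-2)$.
\end{thm}

\begin{proof}
Suppose that $r\in S_\varphi$ has square $-2$. The reflection $x\mapsto x+(x,r)r$ fixes $T_\varphi$ pointwise, so it fixes $\sigma$ and a K\"ahler class. By Theorem~\ref{thm:torelli} it is induced by an automorphism $\iota$ of $X$, and $\iota^2=\mathrm{id}$ by uniqueness. Then $(X,\iota)$ is a couple with $S_\iota=\Z r$, contradicting Theorem~\ref{thm:fixed}.

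So there is no such $r$. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:fixed}, we may apply Lemma~\ref{lem:e8} to $S_\varphi(-1)$.
\end{proof}

\begin{cor}\label{cor:conj}
For any two couples $(X,\varphi)$ and $(X',\varphi')$ there is an isometry $f\colon H^2(X,\Z)\to H^2(X',\Z)$ with $f\circ\varphi^*=\varphi'^*\circ f$.
\end{cor}

\begin{proof}
Let $\Lambda=U^4\oplus E_8(-1)^2$, and let $v$ be a vector of square $2$ in one summand $U$. Identify both cohomology lattices with $v^\perp\cong L$.

We claim that $\Z v\oplus S_\varphi$ is primitive in $\Lambda$. Let $x=\lambda v+s\in\Lambda$, with $\lambda\in\Q$ and $s\in S_\varphi\otimes\Q$. Pairing $x$ with $S_\varphi$ shows that $s\in S_\varphi^\vee\cong E_8(-\frac12)$, so $s^2\in\Z$. Then $2\lambda=(x,v)$ and $2\lambda^2=x^2-s^2$ are both integers, which forces $\lambda\in\Z$. Hence $s\in\Lambda\cap(S_\varphi\otimes\Q)=S_\varphi$, proving the claim.

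The same holds for $\varphi'$, so we have two primitive embeddings of $(2)\oplus E_8(-2)$ in $\Lambda$. The signatures are $(1,8)$ and $(4,20)$, and the discriminant group has $9\le24-9-2$ generators. Theorem~\ref{thm:nik} gives an isometry of $\Lambda$ which fixes $v$ and carries $S_\varphi$ onto $S_{\varphi'}$. Its restriction $f$ to $v^\perp$ matches the eigenspaces of the two involutions.
\end{proof}

The deformation will be read off from the next lemma.

\begin{lem}\label{lem:chain}
Let $W_0,W_3\subset T_\varphi\otimes\R$ be generic positive three-spaces. There are positive three-spaces $W_1,W_2\subset T_\varphi\otimes\R$ and generic planes $P_i\subset W_{i-1}\cap W_i$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Both $W_0$ and $W_3$ are Euclidean spaces. The singular value decomposition of the pairing $W_0\times W_3\to\R$ gives orthonormal bases $a_1,a_2,a_3$ of $W_0$ and $b_1,b_2,b_3$ of $W_3$ with $(a_i,b_j)=0$ for $i\ne j$. Each of the four triples
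\[
(a_1,a_2,a_3),\qquad(b_1,a_2,a_3),\qquad(b_1,b_2,a_3),\qquad(b_1,b_2,b_3)
\]
is then orthonormal. Move $a_3$ inside $W_0$ and $b_1$ inside $W_3$ to generic vectors, by so little that the four Gram matrices stay positive definite. Let $W_1,W_2$ be the spans of the two middle triples, and put
\[
P_1=\langle a_2,a_3\rangle,\qquad P_2=\langle b_1,a_3\rangle,\qquad P_3=\langle b_1,b_2\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Standard couples exist: the Fermat quartic surface has the symplectic involution which changes the signs of two coordinates. So it suffices to connect any two couples $(X,\varphi)$ and $(X',\varphi')$.

Use Corollary~\ref{cor:conj} to identify their second cohomology lattices, so that $\varphi^*=\varphi'^*$. The sums $p+\omega$, with $p\in P_X$ and $\omega$ an invariant K\"ahler class, fill a nonempty open subset of $T_\varphi\otimes\R$. One of them is generic, so we can choose $\omega$ with $W_0=P_X\oplus\R\omega$ generic. Likewise, choose an invariant K\"ahler class $\omega'$ on $X'$ with $W_3=P_{X'}\oplus\R\omega'$ generic. Take $W_1,W_2,P_1,P_2,P_3$ from Lemma~\ref{lem:chain}, and orient the three planes arbitrarily.

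By Lemma~\ref{lem:twistor}, the twistor family of $\omega$ joins $(X,\varphi)$ to a couple $(X_1,\varphi_1)$ with period $P_1$. As $P_1$ is generic, Lemma~\ref{lem:generic} shows that the line $W_1\cap P_1^\perp$ contains an invariant K\"ahler class of $X_1$. Its twistor family realizes every oriented plane in $W_1$, so it contains a couple $(X_2,\varphi_2)$ with period $P_2$. Repeating this step in $W_2$, we reach a couple $(X_3,\varphi_3)$ with period $P_3$. From the other end, the twistor family of $\omega'$ joins $(X',\varphi')$ to a couple $(X_3',\varphi_3')$ with the same period $P_3$.

Neither the lattice nor the action on it changes along a twistor family. Our identification is therefore a Hodge isometry $f\colon H^2(X_3,\Z)\to H^2(X_3',\Z)$ intertwining the involutions. By Lemma~\ref{lem:generic}, either $f$ or $-f$ takes an invariant K\"ahler class to a K\"ahler class. By Theorem~\ref{thm:torelli}, that isometry is induced by an isomorphism $h\colon X_3\to X_3'$. The isomorphisms $h\circ\varphi_3$ and $\varphi_3'\circ h$ agree on $H^2$, so they are equal by uniqueness. Thus $(X_3,\varphi_3)\cong(X_3',\varphi_3')$, and the four twistor families connect $(X,\varphi)$ to $(X',\varphi')$.
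\end{proof}

\end{document}
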